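\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{mainthm}[equation]{Main theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{num}[equation]{}

\newcommand{\R}{{\sf R}}
\newcommand{\rn}{{\sf R}^n}
\newcommand{\id}{{\rm id}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\imp}{$\Rightarrow$}

\begin{document}

\begin{center}
\Large\bf Sharp bounds for isometric approximation\\ on unbounded sets
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A set $A\subset\rn$ has the $c$-isometric approximation property if each
$\eps$-nearisometry $A\to\rn$ lies within $c\eps$ of an isometry. V\"ais\"al\"a
proved that for unbounded sets this forces $\mu(A)\ge 1/(17c)$, where $\mu(A)$
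measures how far the directions of $A$ at infinity are from lying in a hyperplane.
We replace $17$ by $4/3$ and show that $4/3$ is optimal for every $n\ge2$. We also
extend his characterization to all unbounded subsets of all real Hilbert spaces, for
maps into arbitrary Hilbert spaces and approximation after an orthogonal projection.
There the optimal constant is $1$.
\end{abstract}

\section{Introduction}

\begin{num}
\textit{Background.}
Let $A$ be a subset of a real Hilbert space $E$, and let $f$ map $A$ into a real
Hilbert space $F$. We call $f$ an $\eps$-\textit{nearisometry} if the distortion
\[
\Delta_f(x,y)=\big||fx-fy|-|x-y|\big|
\]
never exceeds $\eps$. A set $A\subset\rn$ has the $c$-\textit{isometric approximation
property}, or $c$-IAP, if every $\eps$-nearisometry $f\colon A\to\rn$, $\eps\ge0$,
satisfies $|Tx-fx|\le c\eps$ on $A$ for some isometry $T$ of $\rn$.

The subject starts with D.H. Hyers and S.M. Ulam \cite{HU}, who approximated
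surjective nearisometries of Hilbert spaces by isometries. R. Bhatia and P. \v Semrl
\cite{BS} removed the surjectivity in $\rn$. By the work of \v Semrl \cite{Se} and of
T. Huuskonen and J. V\"ais\"al\"a \cite{HV}, the least $c$ for $A=\rn$ is the Jung
constant $J(\rn)=\sqrt{2n/(n+1)}$. For maps of the whole space $E$ into a larger space
$F$, only the component of $f$ in the range of the isometry can be approximated; see
\cite{Qi}, \cite{SV} and \cite[Section 5]{Va}. The sharp growth of the remaining
component was recently found by A. Turn\v sek \cite{Tu}.

General unbounded sets $A\subset\rn$ were treated by V\"ais\"al\"a \cite[2.3]{Va} in
terms of a number $\mu(A)\in[0,1]$, which we recall in \ref{defs}. He proved that the
$c$-IAP implies $\mu(A)\ge1/(17c)$, and that $\mu(A)\ge 1/c'$ implies the
$\sqrt2c'$-IAP. He observed in \cite[2.5]{Va} that the optimal constant in place of
$17$ is at least $1$, and he expected it to be much smaller than $17$. We know of no
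later improvement. His proof of necessity uses the compactness of the unit sphere and
is confined to finite dimensions.

We prove that the optimal constant is $4/3$. We also obtain a characterization in every
Hilbert space, again with optimal constants. The two results together show that the
target matters. On the sets that are extremal for $4/3$, one extra dimension in the
target raises the error from about $3\eps/(4\mu(A))$ to exactly $\eps/\mu(A)$.
\end{num}

\begin{num}
\textit{Summary of the paper.}
The results are stated in Section 2. Necessity is proved for $\rn$ in Section 3 and
for Hilbert spaces in Section 4. As in \cite{Va}, we test the set with a map that
shifts a bounded part of it relative to infinity. We make the shift logarithmically
slow and compose it with a rotation whose angle depends on the radius. The rotation
moves distant points against the shift, and in the limit it adds nothing to the
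distortion. Rotations depending on the radius are a familiar source of examples; see
\cite{Jo} and \cite{Ma}.

Section 5 gives sufficiency. It follows the plan of \cite[Section 4]{Va}, with weak
limits instead of norm limits. Weak$^*$ limits were used for maps of rays in
\cite{SV}, and the use of the Jung constant comes from \cite{Se}. Section 6 contains
the examples proving sharpness.
\end{num}

\section{Formulation of the main results}

\begin{num}
\textit{Notation.}
Throughout, $E\ne\{0\}$ and $F$ are real Hilbert spaces, not necessarily separable,
and $A\subset E$ is unbounded. For maps defined on $A$ we put
$d(f,g)=\sup_A|fx-gx|$. The adjoint of a linear map $U$ is $U^*$. If $E$ is a closed
subspace of $F$, then $P_E\colon F\to E$ is the orthogonal projection.

A nonempty bounded set $Q\subset E$ lies in a smallest closed ball, whose radius we
denote by $\rad Q$. If $d(Q)$ is the diameter of $Q$, then Jung's theorem (see
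\cite{Ju}, \cite{Da}) gives
\begin{equation}\label{jung}
d(Q)/2\le\rad Q\le J(E)\,d(Q)/2,
\end{equation}
where $J(\rn)=\sqrt{2n/(n+1)}$ and $J(E)=\sqrt2$ for $\dim E=\infty$. The second
inequality is an equality for a regular $n$-simplex in $\rn$.
\end{num}

\begin{num}\label{defs}
\textit{Definitions.}
For $v\in E$ we set
\[
N(v)=\limsup_{x\in A,\ |x|\to\infty}\frac{|x\cdot v|}{|x|},
\qquad\text{and}\qquad \mu(A)=\inf_{|e|=1}N(e).
\]
A \textit{weak cluster direction} of $A$ is a weak limit of a sequence $x_j/|x_j|$
with $x_j\in A$ and $|x_j|\to\infty$. Let $W$ be the set of these vectors and $L$ its
closed linear span. They do not change when $A$ is translated. Since bounded sequences
have weakly convergent subsequences,
\[
N(v)=\max\{|u\cdot v|:u\in W\},\qquad L^\perp=\{v:N(v)=0\}.
\]
In $\rn$, the set $W$ is the set of cluster directions of \cite[2.2]{Va}, and $\mu(A)$
is the number defined there.
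\end{num}

\begin{num}\label{papdef}
\textit{Approximation after projection.}
We say that $A$ has the $c$-\textit{projected approximation property}, or $c$-PAP,
\textit{for} $F$ if to each $\eps$-nearisometry $f\colon A\to F$, $\eps\ge0$, there is
an isometry $T\colon E\to F$ with $d(T,Pf)\le c\eps$. Here $P$ is the orthogonal
projection onto the affine subspace $TE$. If this holds for all $F$, we say that $A$
has the $c$-PAP. This is the kind of approximation obtained in \cite[Section 4]{Va}.
For $A\subset\rn$, the $c$-IAP is the same as the $c$-PAP for $\rn$.

Every isometry has the form $Tx=Ux+z$ with a linear isometry $U$, and then
$|Pfx-Tx|=|U^*fx-x-U^*z|$. Thus the requirement on $f$ is that
\begin{equation}\label{radform}
\rad hA\le c\eps,\qquad h=U^*f-\id,
\end{equation}
for some linear isometry $U\colon E\to F$. We let $c(A)$ and $c^*(A)$ denote the infima
of the numbers $c$ for which $A$ has the $c$-IAP and the $c$-PAP, respectively.
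\end{num}

\begin{mainthm}\label{main}
Let $A\subset\rn$ be unbounded, and consider the conditions

$(1)$ $A$ has the $c$-{\rm IAP},

$(2)$ $\mu(A)\ge1/c'>0$.

\noindent Then $(1)$ implies $(2)$ with $c'=4c/3$, and $(2)$ implies $(1)$ with
$c=J(\rn)c'$. For each $n\ge2$, neither $4/3$ nor $J(\rn)$ can be decreased.
\end{mainthm}

\begin{thm}\label{mainH}
Let $A$ be an unbounded subset of a real Hilbert space $E$, and consider the conditions

$(1)$ $A$ has the $c$-{\rm PAP},

$(2)$ $\mu(A)\ge1/c'>0$.

\noindent Then $(1)$ implies $(2)$ with $c'=c$, and $(2)$ implies $(1)$ with
$c=J(E)c'$. For each $E$, neither $1$ nor $J(E)$ can be decreased.
\end{thm}

\begin{num}
\textit{Sharpness.}
If $\mu(A)=m>0$, the theorems say that
\[
\frac{3}{4m}\le c(A)\le\frac{J(\rn)}{m},\qquad
\frac1m\le c^*(A)\le\frac{J(E)}{m}.
\]
Section 6 gives more precise information for a prescribed $m\in(0,1)$. In each
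dimension $n\ge2$ there is a set with $c(A)\le 3/(4m)+11$. If $m\le1/\sqrt{10}$, the
same set has $c^*(A)=1/m$. The supremum of $c(A)$ over all dimensions and all sets with
$\mu(A)=m$ is exactly $\sqrt2/m$. The corresponding infimum is determined here only up
to the additive constant $11$.
\end{num}

\begin{num}
\textit{Remarks.}
1. The implication (2) \imp\ (1) of \ref{main} is contained in \cite[Section 4]{Va},
and the optimality of $J(\rn)$ is due to \cite{HV}. The new part of \ref{main} is the
constant $4/3$ and its optimality.

2. In infinite dimensions, \cite{Va} defines $\mu(A)$ by norm limits of $x_j/|x_j|$.
That number is at most ours, and it cannot characterize the PAP. Indeed, let
$(u_k)_{k\ge2}$ be dense in the unit sphere of $l_2$ with
$u_k\in{\rm span}\,(e_1,\dots,e_{k-1})$, and let $A=\{k(u_k+e_k):k\ge2\}$. There are no
such norm limits, but $\mu(A)=1/\sqrt2$, so that $A$ has the $2$-PAP.
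\end{num}

\section{Proof for (1) \imp\ (2) in euclidean spaces}

The lemmas of this section hold in all Hilbert spaces. The first one identifies the
approximating isometry of a map that is close to the identity at infinity.

\begin{lem}\label{rigid}
Let $E$ be a closed subspace of $F$, and let $f\colon A\to F$ satisfy
$|fx-x|/|x|\to0$ as $|x|\to\infty$.

{\rm (a)} If $U\colon E\to F$ is a linear isometry and $U^*f-\id$ is bounded, then
$Uu=U^*u=u$ for all $u\in L$.

{\rm (b)} If $L=E$, if $A$ has the $c$-{\rm PAP} for $F$, and if $f$ is an
$\eps$-nearisometry, then $\rad\{P_Efx-x:x\in A\}\le c\eps$.
\end{lem}

\begin{proof}
Let $x_j\in A$, $|x_j|\to\infty$ and $x_j/|x_j|\to u$ weakly. Then $fx_j/|x_j|\to u$
weakly. Dividing the bounded sequence $U^*fx_j-x_j$ by $|x_j|$ we get $U^*u=u$. Hence
$|Uu-u|^2=2|u|^2-2u\cdot U^*u=0$, and (a) follows by linearity and continuity. In (b),
the map $U$ of (\ref{radform}) is therefore the inclusion, and $U^*=P_E$.
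\end{proof}

\begin{num}\label{shiftdef}
\textit{A slow shift.}
For $z\ne0$, the inequalities $z\cdot(z+v)\le|z||z+v|\le(|z|^2+|z+v|^2)/2$ give
\begin{equation}\label{taylor}
0\le|z+v|-|z|-\frac{z\cdot v}{|z|}\le\frac{|v|^2}{2|z|}.
\end{equation}
Thus a map of the form $gx=x+\chi(x)q$, with $q\in E$ and $\chi$ real, satisfies
\begin{equation}\label{dist}
\Delta_g(x,y)\le\frac{\tau|(x-y)\cdot q|}{|x-y|}+\frac{\tau^2|q|^2}{2|x-y|},
\qquad\tau=|\chi(x)-\chi(y)|.
\end{equation}
Given $s_0>0$ and $\kappa>0$, we put $s_1=s_0\exp(1/\kappa)$ and
\[
\psi(s)=\begin{cases}
1&\text{for }s\le s_0,\\
1-\kappa\log(s/s_0)&\text{for }s_0\le s\le s_1,\\
0&\text{for }s\ge s_1.
\end{cases}
\]
\end{num}

\begin{lem}\label{shift}
Suppose that $s_0\ge|q|^2$ and that $|x\cdot q|\le\max\{|x|,s_0\}$ for all $x\in A$.
Then $gx=x+\psi(|x|)q$ is a $(1+3\kappa)$-nearisometry of $A$. If $N(q)<1$, the
hypotheses hold for all large $s_0$.
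\end{lem}

\begin{proof}
Let $x,y\in A$, and put $s=\max\{|x|,s_0\}$, $t=\max\{|y|,s_0\}$. If $s=t$, then
$\Delta_g(x,y)=0$. Assume that $s<t$. Then $|x-y|\ge t-s$ and $|(x-y)\cdot q|\le s+t$.
The number $\tau=\psi(s)-\psi(t)$ is at most $1$ and at most $\kappa(t-s)/s$. By
(\ref{dist}),
\[
\Delta_g(x,y)\le\tau+\frac{2s\tau}{t-s}+\frac{\tau^2|q|^2}{2(t-s)}
\le1+2\kappa+\kappa/2.
\]
If $N(q)<1$, then $|x\cdot q|\le|x|$ outside a bounded part of $A$. This gives the
last assertion.
\end{proof}

We now compose the shift with a family of rotations. The two act on separate scales,
and for this reason their distortions do not add up.

\begin{lem}\label{key}
Suppose that $E$ is a closed subspace of $F$, that $L=E$, and that $A$ has the
$c$-{\rm PAP} for $F$. Let $q\in E$ with $N(q)<1$. Let $\rho_s$, $s\ge s_0$, be
orthogonal maps of $F$ such that $\|\rho_s-\id\|\to0$ as $s\to\infty$ and
\begin{equation}\label{rot}
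|\rho_sx\cdot\rho_ty-x\cdot y|\le|x||y|\,|1/s-1/t|
\end{equation}
whenever $x,y\in A$ and $|x|,|y|,s,t\ge s_0$. Then
\[
\limsup_{x\in A,\ |x|\to\infty}\big|q+x-P_E\rho_{|x|}x\big|\le2c.
\]
\end{lem}

\begin{proof}
Fix $a\in A$ and $\kappa>0$. Increase $s_0$ so that $s_0\ge|a|$ and \ref{shift}
applies, and let $g$ be the map given there. Choose $R>s_1$ such that
\[
\|\rho_s-\id\|(s_1+|q|)\le\kappa\quad\text{for all }s\ge R,
\]
and define $f\colon A\to F$ by $fx=\rho_{\max\{|x|,R\}}gx$. We show that
$\Delta_f(x,y)\le1+5\kappa$ for all $x,y\in A$ with $|x|\le|y|$.

\textit{Case} 1. $|y|\le R$. Here $|fx-fy|=|gx-gy|$, and \ref{shift} applies.

\textit{Case} 2. $|x|\ge s_1$. Now $g$ fixes $x$ and $y$, so that $|fx|=|x|$ and
$|fy|=|y|$. We use (\ref{rot}) with $s=\max\{|x|,R\}$ and $t=\max\{|y|,R\}$. Since
$1/s-1/t\le1/|x|-1/|y|$, we obtain
\[
\big||fx-fy|^2-|x-y|^2\big|=2|fx\cdot fy-x\cdot y|\le2(|y|-|x|)\le|fx-fy|+|x-y|.
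\]
Hence $\Delta_f(x,y)\le1$.

\textit{Case} 3. $|x|<s_1$ and $|y|>R$. By the choice of $R$ we have
$|fx-\rho_{|y|}gx|\le2\kappa$, while $|\rho_{|y|}gx-fy|=|gx-gy|$. Thus
$\Delta_f(x,y)\le\Delta_g(x,y)+2\kappa\le1+5\kappa$.

For $|x|\ge R$ we have $fx=\rho_{|x|}x$, so \ref{rigid}(b) applies to $f$. It gives
$|ha-hx|\le2c(1+5\kappa)$ for $h=P_Ef-\id$. Moreover, $fa=\rho_R(a+q)$ implies that
$|ha-q|\le\kappa$. The upper limit in the lemma is therefore at most
$2c(1+5\kappa)+\kappa$, and we let $\kappa\to0$.
\end{proof}

\begin{thm}\label{neceucl}
If an unbounded set $A\subset\rn$ has the $c$-{\rm IAP}, then $c\,\mu(A)>3/4$.
\end{thm}

\begin{proof}
Put $m=\mu(A)$. From the estimate $m\ge1/(17c)$ of \cite[2.3]{Va} we only need that
$m>0$, which gives $L=\rn$.

Let $a,b$ be distinct points of $A$, and let $f$ interchange them and fix the rest of
$A$; compare the example in \cite{Di}. This is an $|a-b|$-nearisometry, and $f-\id$
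takes the values $\pm(a-b)$. Hence $c\ge1$ by \ref{rigid}(b). This settles the case
$m>3/4$, and we assume that $m=\sin\alpha\le3/4$, $0<\alpha<\pi/2$.

Choose a unit vector $e$ with $N(e)=m$. Replacing $e$ by $-e$ if necessary, we find
$u\in W$ and a unit vector $e'\perp e$ with $u=e'\cos\alpha+e\sin\alpha$. Define a
skew-symmetric map $B$ and a number $\sigma$ by
\[
Bx=(x\cdot e)e'-(x\cdot e')e,\qquad\sigma=\sin\min\{2\alpha,\pi/2\}.
\]
If $u_1,u_2\in W$, then $|u_i\cdot e|=\sin\beta_i$ with $0\le\beta_i\le\alpha$, and
$|u_i\cdot e'|\le\cos\beta_i$. Hence
\[
|u_1\cdot Bu_2|\le\sin(\beta_1+\beta_2)\le\sigma.
\]
Let $0<\lambda<1/\sigma$, and choose $\sigma'$ with $\sigma<\sigma'<1/\lambda$. By
compactness of the unit sphere, there is $s_0$ such that
$|x\cdot By|\le\sigma'|x||y|$ for all $x,y\in A$ with $|x|,|y|\ge s_0$.

Set $\rho_s=\exp(\lambda B/s)$. For $s,t\ge s_0$ and $\theta=\lambda(1/t-1/s)$ we have
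$|\theta|\le\lambda/s_0$ and
\[
\rho_s^*\rho_t=\exp(\theta B)=\id+B\sin\theta+B^2(1-\cos\theta).
\]
Consequently, for $x,y$ as above,
\[
|\rho_sx\cdot\rho_ty-x\cdot y|\le(\sigma'|\theta|+\theta^2/2)|x||y|
\le\lambda\Big(\sigma'+\frac{\lambda}{2s_0}\Big)|x||y|\,|1/s-1/t|.
\]
Since $\lambda\sigma'<1$, condition (\ref{rot}) holds after $s_0$ is increased.

Let $x_j\in A$, $|x_j|\to\infty$ and $x_j/|x_j|\to u$. Then
$\rho_{|x_j|}x_j-x_j\to\lambda Bu$. Lemma \ref{key} with $F=\rn$ and $q=\lambda'e$,
$0<\lambda'<1/m$, gives $|\lambda'e-\lambda Bu|\le2c$. Here
$Bu=e'\sin\alpha-e\cos\alpha$. Letting $\lambda\to1/\sigma$ and $\lambda'\to1/m$ we get
\[
4c^2m^2\ge1+\frac{m^2}{\sigma^2}+\frac{\sin2\alpha}{\sigma}.
\]
If $\alpha\le\pi/4$, the right side equals $(9+\tan^2\alpha)/4$. If $\alpha>\pi/4$,
then $\sigma=1$ and $m^2>1/2$, and $m\le3/4$ gives $\sin2\alpha\ge3\sqrt7/8>3/4$. In
both cases $4c^2m^2>9/4$.
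\end{proof}

\section{Proof for (1) \imp\ (2) in Hilbert spaces}

We first treat the case $L=E$, using a rotation into one additional dimension. The
rest of the section shows that the PAP always implies $L=E$.

\begin{thm}\label{necspan}
Suppose that $L=E$ and that $A$ has the $c$-{\rm PAP} for $F=E\oplus\R$. Then
$\mu(A)\ge1/c$.
\end{thm}

\begin{proof}
Let $e\in E$ be a unit vector and put $m=N(e)$. Then $m>0$ because $L=E$, and we must
show that $m\ge1/c$. We may assume that $x_j\cdot e/|x_j|\to m$ for a sequence
$x_j\in A$ with $|x_j|\to\infty$. Let $0<\lambda<1/m$ and $q=\lambda e$. Choose
$s_0\ge\lambda^2$ such that $|x\cdot q|\le|x|$ for all $x\in A$ with $|x|\ge s_0$.

Let $\nu\in F$ be a unit vector orthogonal to $E$. For $s\ge s_0$, let $\rho_s$ rotate
the plane spanned by $e$ and $\nu$ through the angle $\theta_s\in[0,\pi/2]$ given by
\[
1-\cos\theta_s=\lambda^2/s,
\]
and let it fix the orthogonal complement of this plane. For $x,y\in E$ we have
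\[
\rho_sx\cdot\rho_ty-x\cdot y=-(x\cdot e)(y\cdot e)\big(1-\cos(\theta_s-\theta_t)\big).
\]
Furthermore,
\begin{align*}
1-\cos(\theta_s-\theta_t)&=2\sin^2\frac{|\theta_s-\theta_t|}2
\le2\sin\frac{|\theta_s-\theta_t|}2\,\sin\frac{\theta_s+\theta_t}2\\
&=|\cos\theta_s-\cos\theta_t|=\lambda^2|1/s-1/t|,
\end{align*}
and (\ref{rot}) follows. Since $x-P_E\rho_{|x|}x=\lambda^2(x\cdot e/|x|)e$, Lemma
\ref{key} gives $\lambda+\lambda^2m\le2c$. As $\lambda\to1/m$, this becomes $1/m\le c$.
\end{proof}

\begin{num}\label{setup}
\textit{Notation.}
In \ref{setup}--\ref{sparse} we assume that $A$ has the $c$-PAP and that
$G=L^\perp\ne\{0\}$. This will lead to a contradiction in \ref{necH}. We translate $A$
so that $0\in A$. Let $\pi\colon E\to G$ be the orthogonal projection, and put
$M=8c+2$. Let $\mathcal K$ be the family of all bounded linear maps $K\colon E\to E$
that vanish on $L$ and satisfy $|Kx|\le M+4c$ on $A$. For $v\in E$ we write
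\[
\omega(v)=\sup\{|Kv|:K\in\mathcal K\}\in[0,\infty].
\]
The function $\omega$ is subadditive and absolutely homogeneous.
\end{num}

\begin{lem}\label{separate}
Let $e\in G$ be a unit vector with $\omega(e)\le1/2$, and let $\chi\colon A\to[0,1]$ be
such that $fx=x+M\chi(x)e$ is a $2$-nearisometry. Then there is $z\in E$ with
$|z|^2\le2\omega(e)$ such that $(x-y)\cdot z\ge1$ whenever $\chi(x)=1$ and $\chi(y)=0$.
\end{lem}

\begin{proof}
By (\ref{radform}) there is a linear isometry $U\colon E\to E$ such that $h=U^*f-\id$
satisfies $d(hA)\le4c$. Put $K=\id-U^*$, so that $hx=M\chi(x)U^*e-Kx$. Comparing $hx$
with $h(0)$ we get $|Kx|\le M+4c$ on $A$. By \ref{rigid}(a), $K$ vanishes on $L$. Thus
$K\in\mathcal K$.

For $z=K^*e=e-Ue$ we have $|z|^2=2e\cdot Ke\le2\omega(e)$. Also
$e\cdot U^*e=1-e\cdot Ke\ge1/2$. If $\chi(x)=1$ and $\chi(y)=0$, then
\[
4c\ge(hx-hy)\cdot e\ge M/2-(x-y)\cdot z=4c+1-(x-y)\cdot z.\qedhere
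\]
\end{proof}

\begin{lem}\label{null}
There are unit vectors $v_k\in G$ such that $\omega(v_k)\to0$ and $v_k\to0$ weakly.
\end{lem}

\begin{proof}
Suppose first that $\pi A$ is bounded. Then $f=\id-\pi$ is a nearisometry of $A$ into
$L$, and the PAP for $L$ gives a linear isometry $U\colon E\to L$ with $U^*f-\id$
bounded. Regarding $f$ and $U$ as maps into $E$, we see from \ref{rigid}(a) that $U$ is
the identity on $L$. This is impossible, since $U$ is injective, $UE\subset L$ and
$L\ne E$.

Hence there are $x_k\in A$ with $|\pi x_k|\to\infty$. Passing to a subsequence, we may
assume that the vectors $v_k=\pi x_k/|\pi x_k|$ converge weakly to some $v\in G$. As
$K\pi=K$ for $K\in\mathcal K$, we have $\omega(v_k)\le(M+4c)/|\pi x_k|\to0$. It follows
that $Kv=0$ for all $K\in\mathcal K$.

Assume that $v\ne0$, and put $e=v/|v|$. Then $\omega(e)=0$ and $N(e)=0$. Lemma
\ref{shift} with $q=Me$ and $\kappa=1/3$ shows that \ref{separate} applies to
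$\chi(x)=\psi(|x|)$. This function takes both values $0$ and $1$ on $A$, whereas $z=0$.
The contradiction shows that $v=0$.
\end{proof}

\begin{lem}\label{sparse}
For each $\delta\in(0,1)$ there is $s_*>0$ such that for all $s\ge s_*$, the set
$A(s)=\{x\in A:s\le|x|\le2s\}$ is covered by finitely many balls of radius $\delta s$.
\end{lem}

\begin{proof}
By \ref{null} we can fix a unit vector $e\in G$ with $\omega(e)\le1/2$. Put
$\eta=\delta/(7M)$. Since $N(e)=0$, there is $s_*\ge M^2/\delta$ such that
$|x\cdot e|\le\eta\max\{|x|,s_*\}$ for all $x\in A$.

Suppose that the assertion fails for some $s\ge s_*$. Then $A(s)$ contains a sequence
$(y_i)$ with mutual distances at least $\delta s$, and we may assume that it converges
weakly. Put $Y=\{y_2,y_4,\dots\}$ and
\[
\chi(x)=\max\{0,\,1-{\rm dist}(x,Y)/(\delta s)\},\qquad fx=x+M\chi(x)e.
\]
Let $x,y\in A$ with $d=|x-y|>0$ and $\chi(x)>0$. Then $|x|\le3s$ and $|y|\le3s+d$,
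whence $|(x-y)\cdot e|\le\eta(6s+d)$. Since
$|\chi(x)-\chi(y)|\le\min\{1,d/(\delta s)\}$, inequality (\ref{dist}) yields
\[
\Delta_f(x,y)\le M\eta(6/\delta+1)+M^2/(2\delta s)\le2.
\]
If $\chi(x)=\chi(y)=0$, there is no distortion. Thus \ref{separate} gives $z$ with
$(y_{2i}-y_{2i+1})\cdot z\ge1$ for all $i$, contrary to the weak convergence.
\end{proof}

\begin{thm}\label{necH}
If an unbounded set $A\subset E$ has the $c$-{\rm PAP}, then $\mu(A)\ge1/c$.
\end{thm}

\begin{proof}
By \ref{necspan} it is enough to exclude the situation of \ref{setup}. Fix an integer
$p\ge4M^2$. Let $(v_k)$ be given by \ref{null}, and let $s_*$ be given by \ref{sparse}
for $\delta=1/(2p)$. Put $s_0=\max\{Ms_*,M^2\}$, and fix $y\in A$ with
$|y|\ge s_0\exp3$.

Consider the inequality
\begin{equation}\label{small}
|x\cdot v_k|\le|x|/p,\qquad x\in A.
\end{equation}
For fixed $k$ it holds when $|x|$ is large, because $N(v_k)=0$. For fixed $t$ it holds
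in the whole range $s_*\le|x|\le t$ when $k$ is large. Indeed, this range is contained
in finitely many sets $A(s)$ with $s\ge s_*$, and \ref{sparse} and the weak convergence
$v_k\to0$ give $\limsup_k\sup_{x\in A(s)}|x\cdot v_k|\le s/(2p)$.

We can therefore choose, one after another, indices $k_1<\dots<k_p$ and radii
$s_*=t_0<t_1<\dots<t_p$ such that (\ref{small}) holds for $k=k_i$ whenever
$s_*\le|x|\le t_{i-1}$ or $|x|\ge t_i$. We take $k_1$ so large that
$\sum_i\omega(v_{k_i})<1/(2|y|^2)$.

By the parallelogram law, the signs in $w=\sum_i\pm v_{k_i}$ can be chosen so that
$|w|\ge\sqrt p\ge2M$. A point $x\in A$ with $|x|\ge s_*$ violates (\ref{small}) for at
most one $k_i$, and so $|x\cdot w|\le2|x|$. Hence the unit vector $e=w/|w|\in G$
satisfies
\[
\omega(e)<1/(2|y|^2)<1/2,\qquad|x\cdot Me|\le\max\{|x|,s_0\}\quad\text{for all }x\in A.
\]
By \ref{shift} with $q=Me$ and $\kappa=1/3$, Lemma \ref{separate} applies to
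$\chi(x)=\psi(|x|)$. Since $\chi(0)=1$ and $\chi(y)=0$, we obtain the contradiction
$1\le|y||z|\le|y|\sqrt{2\omega(e)}<1$.
\end{proof}

\section{Proof for (2) \imp\ (1)}

In view of (\ref{radform}), the next theorem gives this implication in both \ref{main}
and \ref{mainH}. Its first inequality will also be used in Section 6.

\begin{thm}\label{suff}
Suppose that $\mu(A)>0$ and that $f\colon A\to F$ is an $\eps$-nearisometry. Then there
is a linear isometry $U\colon E\to F$ such that $h=U^*f-\id$ satisfies
\[
N(ha-hb)\le2\eps\quad\text{for all }a,b\in A,\qquad\rad hA\le J(E)\eps/\mu(A).
\]
\end{thm}

\begin{proof}
Call $(u,u')\in E\times F$ a \textit{limit pair} if it is the weak limit of
$(x_j,fx_j)/|x_j|$ for a sequence $x_j\in A$ with $|x_j|\to\infty$. Since
$|fx_j|/|x_j|\to1$, each $u\in W$ occurs in a limit pair. For such a sequence and for
$a,b\in A$,
\[
|x_j-a|-|x_j-b|=\frac{2x_j\cdot(b-a)+|a|^2-|b|^2}{|x_j-a|+|x_j-b|}\to u\cdot(b-a),
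\]
and likewise $|fx_j-fa|-|fx_j-fb|\to u'\cdot(fb-fa)$. The two left sides differ by at
most $2\eps$, and so
\begin{equation}\label{pair}
|u'\cdot(fb-fa)-u\cdot(b-a)|\le2\eps.
\end{equation}

Let $(v,v')$ be any limit pair, possibly the same one, and let $(y_k)$ be a sequence
defining it. Putting $b=y_k$ in (\ref{pair}), dividing by $|y_k|$ and letting
$k\to\infty$, we get $u'\cdot v'=u\cdot v$. Hence the rule
$\sum\lambda_iu_i\mapsto\sum\lambda_iu_i'$ is well defined and isometric on the span of
$W$. As $\mu(A)>0$, we have $L=E$, and the rule extends to a linear isometry
$U\colon E\to F$.

Now (\ref{pair}) says that $|u\cdot(hb-ha)|\le2\eps$ for all $u\in W$, which is the
first inequality. It implies that $d(hA)\le2\eps/\mu(A)$, and the second inequality
follows from (\ref{jung}).
\end{proof}

\section{Proof of sharpness}

\begin{num}\label{cone}
\textit{The complement of a double cone.}
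Let $\dim E\ge2$ and write $E=H\times\R$. For $0<\alpha<\pi/2$ put $m=\sin\alpha$,
$r=\tan\alpha$ and
\[
A_r=\{(x,t)\in H\times\R:|t|\le r|x|\}.
\]
These sets are the domains of the auxiliary maps in \cite[Section 3]{Va}. For $A=A_r$,
the number $N(v)$ is the supremum of $|u\cdot v|$ over the unit vectors $u\in A_r$.
Every unit vector makes an angle at most $\pi/2-\alpha$ with such a vector $u$, and
$N(0,1)=m$. Hence $\mu(A_r)=m$.

Since $A_r$ is invariant under dilations and the case $\eps=0$ is covered by
\ref{suff}, it suffices to consider $1$-nearisometries $f\colon A_r\to F$. Let
$h=U^*f-\id$ be given by \ref{suff}, and write $h=(k,\varphi)$ with $k\colon A_r\to H$
and $\varphi\colon A_r\to\R$. Testing with the vectors $u=(\xi,0)$ and
$u=(\xi\cos\alpha,\pm m)$, $|\xi|=1$, we obtain
\begin{equation}\label{twobounds}
|kz-kz'|\le2,\qquad|kz-kz'|\cos\alpha+m|\varphi z-\varphi z'|\le2
\end{equation}
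for all $z,z'\in A_r$.
\end{num}

\begin{thm}\label{sharpI}
If $E=\rn$, $n\ge2$, then $c(A_r)\le3/(4m)+11$.
\end{thm}

\begin{proof}
Let $f\colon A_r\to\rn$ be a $1$-nearisometry. Now $U$ is orthogonal, and replacing $f$
by $U^*f$ we may assume that $f=\id+h$. We estimate the oscillation of $\varphi$ in two
steps.

\textit{Step} 1. If $z=(x,t)$ and $z'=(x,t')$ lie in $A_r$ and $\ell=t-t'>0$, then
\begin{equation}\label{vertical}
\varphi z'\le\varphi z+9.
\end{equation}
For $\lambda\ge1$ let
$\gamma(\lambda)=\lambda\ell+\varphi(\lambda z)-\varphi(\lambda z')$ be the last
coordinate of $f(\lambda z)-f(\lambda z')$. The $H$-component of this vector has norm
at most $2$ by (\ref{twobounds}). Hence
\[
\lambda\ell-3\le|\gamma(\lambda)|\le\lambda\ell+1.
\]
If $\ell\le4$, then $\varphi z-\varphi z'=\gamma(1)-\ell\ge-2\ell-1\ge-9$. Let
$\ell>4$. Then $|\gamma|\ge\ell-3>1$, while
\[
|\gamma(\lambda)-\gamma(\lambda')|\le2+|\lambda-\lambda'|(|z|+|z'|)
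\]
because $f$ is a $1$-nearisometry. So the sign of $\gamma$ is locally constant on
$[1,\infty)$, and hence constant. It is positive for large $\lambda$, as $\varphi$ is
bounded. Thus $\gamma(1)\ge\ell-3$, and $\varphi z-\varphi z'\ge-3$.

\textit{Step} 2. If $a=(x,r|x|)$ and $b=(y,-r|y|)$, then
\begin{equation}\label{boundary}
\varphi a-\varphi b\le3/(2m).
\end{equation}
We may assume that $s=|x|+|y|>0$. The first inequality of (\ref{taylor}) gives
\[
(a-b)\cdot(ha-hb)\le|a-b|\big(|fa-fb|-|a-b|\big)\le|a|+|b|=s/\cos\alpha.
\]
The left side is at least $rs(\varphi a-\varphi b)-s|ka-kb|$. Therefore
\[
m(\varphi a-\varphi b)-|ka-kb|\cos\alpha\le1.
\]
Adding the second inequality of (\ref{twobounds}) we get (\ref{boundary}).

Now let $(x,t)$ and $(y,t')$ be arbitrary points of $A_r$, and let $a,b$ be as in Step
2. By (\ref{vertical}) we have $\varphi(x,t)\le\varphi a+9$ and
$\varphi(y,t')\ge\varphi b-9$. Hence $\varphi A_r$ lies in an interval of length
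$3/(2m)+18$. Since $kA_r$ lies in a ball of radius $2$, we conclude that
$\rad hA_r\le3/(4m)+11$.
\end{proof}

\begin{thm}\label{sharpP}
If $\dim E\ge2$ and $r\le1/3$, then $c^*(A_r)=1/m$.
\end{thm}

\begin{proof}
By \ref{necH} it suffices to show that $\rad hA_r\le1/m$ for $h$ as in \ref{cone}. The
weak closure $Q$ of $hA_r$ is weakly compact. By (\ref{twobounds}), its diameter in the
equivalent norm $\|(x,t)\|=|x|\cos\alpha+m|t|$ is at most $2$. Choose two points of $Q$
where the last coordinate is largest and smallest, and translate $Q$ so that they
become $\pm(x_0,t_0)$, $t_0\ge0$. Then $|x_0|\cos\alpha\le1-mt_0$.

Let $(x,t)\in Q$. By symmetry we may assume that $0\le t\le t_0$. Comparing with
$-(x_0,t_0)$ we get $|x+x_0|\cos\alpha\le2-m(t+t_0)$. Since $3m\le\cos\alpha$, it
follows that
\[
3m|x|\le|x|\cos\alpha\le3-2mt_0-mt\le3(1-mt).
\]
Hence $|(x,t)|\le|x|+t\le1/m$.
\end{proof}

The last example shows that the upper bound $\sqrt2/\mu(A)$ cannot be improved for any
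value of $\mu(A)$.

\begin{thm}\label{sharpU}
Let $n\ge2$, $0<m\le1$ and $\delta>0$. There is an unbounded set $A\subset\rn$ with
$\mu(A)=m$ and $(1+\delta)c(A)\ge J(\R^{n-1})/m$.
\end{thm}

\begin{proof}
Let $X$ be the cap of all unit vectors $u$ with $u\cdot e_n\ge\sqrt{1-m^2}$, and let
$(u_j)$ be a dense sequence in $X$. Let $Q\subset\R^{n-1}=e_n^\perp$ be the vertex set
of a regular simplex with edge $2/m$, so that $\rad Q=J(\R^{n-1})/m$. The interval
$\{u_j\cdot q:q\in\conv Q\}$ has length at most $2$. Choose $q_j\in\conv Q$ such that
$u_j\cdot q_j$ is its midpoint.

Start with the finite set $-Q/2$ and the isometry $fx=-x$ on it. Then $h=f-\id$ maps
this set onto $Q$. We successively add points $y_j=R_ju_j$ and set $fy_j=y_j+q_j$. For
each of the finitely many earlier points $x$ we have $hx\in\conv Q$, and so
\[
\lim_{R_j\to\infty}\Delta_f(x,y_j)=|u_j\cdot(q_j-hx)|\le1.
\]
Thus we can choose $R_j\ge j$ so that $f$ is a $(1+\delta)$-nearisometry of the
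resulting set $A$. Here $W=X$, which gives $\mu(A)=m$. Since $h$ is bounded and
$Q\subset hA$, the estimate follows from \ref{rigid}(b).
\end{proof}

\begin{num}
\textit{Completion of the proofs of {\rm\ref{main}} and {\rm\ref{mainH}}.}
The implications were proved in \ref{neceucl}, \ref{necH} and \ref{suff}. By
\ref{neceucl} and \ref{sharpI} we have $\mu(A_r)c(A_r)\to3/4$ as $r\to0$, and so $4/3$
is optimal in \ref{main} for each $n\ge2$. The constant $1$ in \ref{mainH} is optimal
by \ref{sharpP} if $\dim E\ge2$. For $\dim E=1$ the two constants of \ref{mainH}
coincide, and hence both are optimal.

By \cite{HV} (see \cite[2.5]{Va}), there is a $1$-nearisometry $f\colon\rn\to\rn$ with
$d(T,f)\ge J(\rn)$ for all isometries $T$ of $\rn$. As $\mu(\rn)=1$, the constant
$J(\rn)$ is optimal in both theorems. Finally, let $\dim E=\infty$ and write
$E=\rn\times E'$. By \ref{suff} we may assume that $f-\id$ is bounded. Then
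$f\times\id$ is a $1$-nearisometry of $E$, and \ref{rigid}(b) gives
$c^*(E)\ge J(\rn)$. Letting $n\to\infty$ we see that $J(E)=\sqrt2$ is optimal as well.
\qed
\end{num}

\end{document}
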